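\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Obedience as a Payoff Floor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{whit} shows that a receiver with two actions does as well by committing to a garbling of a sender's message as by committing to her response. We derive this theorem from one pointwise identity, which turns each obedience constraint into a lower bound on the receiver's own objective. The proof needs no reduction to pure strategies and no optimal mechanism. It therefore also covers compact message spaces on which, as we show, no optimum exists.
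\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} C72; D82; D83

\section{Introduction}

A receiver faces a yes-or-no decision, and a sender knows which answer is right. She would like to bind herself in advance to a rule that converts his message into a decision. Suppose she can do something weaker: have a device read the message and give her advice, which she is free to ignore. What does that freedom cost her? The main theorem of \citet{whit}, ``opacity equals commitment,'' says that it costs nothing.

The reason can be seen in his version of the ``Beer-Quiche'' game of \citet{cho}. The sender is a wimp with probability $1/3$ and is otherwise strong. The receiver earns $1$ if she fights a wimp or spares a strong sender, and $0$ otherwise. Take any device and any behavior by the sender, and let $x$ and $y$ be the resulting probabilities of the advice ``fight'' for the wimp and for the strong sender. Following the advice pays
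\[W=\tfrac13x+\tfrac23(1-y) \text{ .}\]
The receiver is willing to fight when told to if $\frac13x\geq\frac23y$, which is the inequality $W\geq\frac23$. She is willing to hold back when told to if $\frac23(1-y)\geq\frac13(1-x)$, which is the inequality $W\geq\frac13$. Both constraints merely ask that the quantity she is maximizing be large enough. Constraints of this kind, if they can be met at all, have no effect on a maximization problem.

The same is true of every two-action game, and this proves the theorem (Proposition \ref{main}). We also obtain Whitmeyer's extension to several senders (Proposition \ref{many}) and his second main result, the convexity of the receiver's payoff in the prior (Proposition \ref{convex}).

\subsection{Discussion of the Simplification}

The original proof has three stages. It first reduces the commitment problem to pure strategies for the sender (Lemma 3.2 there). It then obtains an optimum by viewing the reduced problem as finitely many linear programs. Finally, it compares that optimum with the two constant actions and extracts the obedience constraints from a chain of inequalities. The case of several senders, who may need to mix, is stated with its proof omitted.

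We remove the first two stages and replace the third with an identity that holds for all strategies, whether or not they are pure or optimal. Equality of the two values and both inclusions between the solution sets then come in one step. The sender's incentives enter only when we check that the problem is feasible.

The shortest earlier argument we know is the informal one in Section 4.1 of \citet{whit}: a receiver who overrules one of two recommendations ends up taking a constant action, which cannot beat the commitment solution. That argument also avoids pure strategies, but it still needs a commitment solution to start from. Section \ref{none} shows that the model does not always have one, so completing the argument takes a further step, such as passing to near-optimal rules. Our proof has no such step. The earlier arguments are already short, and our gain lies in the steps removed. The cancellation behind our identity is the one they use.

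\subsection{Related Work}

The model, the three propositions, and the insight that two actions leave only one way to disobey a recommendation are due to \citet{whit}.

The description of obedience by a payoff bound is also known. The closest statement is Lemma 1 of \citet{agt}. In a mediated cheap-talk game with two senders, they show that the receiver follows a binary recommendation exactly when doing so yields at least her no-information payoff. They prove the two directions separately, one by conditioning and contradiction. \citet[Section 2.6]{geffner} records the same inequalities for the sender's preferred recommendations, and, as we recall it, \citet{prs} treat obedience similarly in their study of tests. All of these are versions of the folklore fact that correlated and coarse correlated equilibria coincide when each player has two actions. Our contribution is to use this description, in place of any analysis of the optimum, to prove the full theorem.

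\citet{gr} show that optimal accept-or-reject rules are credible even without a garbling. Their model has hard evidence and a sender who always wants acceptance, whereas the sender's preferences here are unrestricted apart from continuity.

\section{The Model}

The state $\theta$ is drawn from a finite set $\Theta$ according to a common prior $\mu$. The sender sees $\theta$ and draws a message $m$ from a distribution $\sigma(\cdot|\theta)$ on a nonempty compact set $M$. The receiver takes an action in a set $A$, which has two elements throughout. Her utility is $u_R(a,\theta)$, and his is a continuous function $u_S(a,m,\theta)$.\footnote{Compact sets are taken to be Hausdorff, mixed strategies to be regular Borel probability measures, and signals to be measurable.}

\subsection{Opacity Design and Commitment}

Before the sender moves, the receiver announces a signal $\pi\colon M\to\Delta(A)$, which turns his message into a random recommendation $\alpha$. A pair $(\sigma,\pi)$ determines the joint distribution of $(\theta,m,\alpha)$, and $\E$ denotes expectation under that distribution. Following the recommendation pays the receiver
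\[W(\sigma,\pi):=\E\left[u_R(\alpha,\theta)\right] \text{ .}\]

The pair is \textbf{Incentive Compatible} if, for all $\theta\in\Theta$ and $m'\in M$,\footnote{Whitmeyer's reduced program requires every message in the support of $\sigma(\cdot|\theta)$ to be optimal. The two formulations agree when $M$ is finite, and our proofs of the three propositions work under either.}
\[\tag{$IC_\theta$}\E\left[u_S(\alpha,m,\theta)\,|\,\theta\right]\geq\sum_{a\in A}\pi(a|m')\,u_S(a,m',\theta) \text{ .}\]
It is \textbf{Obedient} if, for all $a,b\in A$,
\[\tag{$O_a$}\E\left[\one\{\alpha=a\}\bigl(u_R(a,\theta)-u_R(b,\theta)\bigr)\right]\geq0 \text{ ,}\]
that is, if each recommendation made with positive probability is a best response.

The \textbf{Commitment Problem} is to maximize $W$ over the incentive compatible pairs. The \textbf{Opacity Design Problem} is to maximize $W$ over the pairs that are both incentive compatible and obedient. The value of a problem is the supremum of $W$ over its feasible set, and a solution is a feasible pair that attains it. We write $V(\mu)$ for the value of the opacity design problem.

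\section{Obedience = A Payoff Floor}

Here is the main theorem, Proposition 3.3 in \citet{whit}.

\begin{proposition}[Opacity Equals Commitment]\label{main}
With two actions, the opacity design problem and the commitment problem have the same value and the same set of solutions.
\end{proposition}

\begin{proof}
Let $a$ be either action and $b$ the other. Then
\[\tag{$\ast$}\one\{\alpha=a\}\bigl(u_R(a,\theta)-u_R(b,\theta)\bigr)=u_R(\alpha,\theta)-u_R(b,\theta) \text{ ,}\]
since the two sides agree when $\alpha=a$ and vanish when $\alpha=b$. Taking expectations, $(O_a)$ says that $W(\sigma,\pi)\geq\E_\mu[u_R(b,\theta)]$, a bound that does not depend on $(\sigma,\pi)$.

Hence every obedient pair pays strictly more than every disobedient pair. Deleting the disobedient pairs from the commitment problem therefore changes neither its value nor its solutions, as long as some pair remains. One does: always recommend an action that is optimal under the prior, and in each state let the sender pick a best message against that action, which exists by compactness and continuity.
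\end{proof}

When $M$ is finite, the common set of solutions is nonempty, because $W$ is continuous and the incentive compatible pairs form a nonempty compact set.

Notice that the proof applies to any family of pairs that has an obedient member. We may thus add the same side constraints to both problems, such as a participation constraint for the sender or a quota on how often an action is recommended. The equivalence survives whenever the opacity design problem remains feasible, even if the constant signals are no longer allowed.

The signals above recommend actions. No revelation principle is needed to justify this, since Proposition \ref{main} itself shows that other signals cannot do better. Appendix \ref{a1} verifies the following.

\begin{remark}\label{general}
Let the receiver choose a signal with any finite set of realizations. The supremum of her payoff over these signals and their Perfect Bayesian Equilibria is $V(\mu)$.
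\end{remark}

\subsection{Several Senders}

Now let $k$ senders move simultaneously, with $\Theta=\prod_i\Theta_i$ finite and $M=\prod_iM_i$, where each $M_i$ is nonempty and compact. Sender $i$ sees $\theta_i$, holds the belief $\mu(\cdot|\theta_i)$ (fixed arbitrarily for types of probability zero), and has continuous utility $u_{S_i}(a,m,\theta)$. A pair $(\sigma,\pi)$ is incentive compatible if each type of each sender is best responding to $\pi$ and to the other senders. The remaining definitions are unchanged.

For feasibility we use the theorem of \citet{glick}: \textit{a game with finitely many players, nonempty compact Hausdorff strategy sets, and continuous payoffs has a Nash equilibrium in mixed strategies.} The next result is Proposition 3.4 in \citet{whit}.

\begin{proposition}\label{many}
Proposition \ref{main} holds for any number $k\geq1$ of senders.
\end{proposition}

\begin{proof}
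Only the last sentence of the previous proof concerns the sender. Again always recommend an action that is optimal under the prior. Regard each type $(i,\theta_i)$ as a player who chooses from $M_i$ and receives his conditional expected utility given that action. Glicksberg's theorem provides an equilibrium $\sigma$ of this game,\footnote{Each player's best responses form a closed set of probability one, so they include the support of his strategy.} and the resulting pair is incentive compatible and obedient.
\end{proof}

Equilibrium existence plays no part in Proposition \ref{main}. With several senders it cannot be avoided, because it is contained in the statement being proved (see Appendix \ref{a2}).

\begin{remark}\label{nash}
Proposition \ref{many} implies Glicksberg's theorem as stated above.
\end{remark}

\section{A ``No-Best-Signal'' Game}\label{none}

This section shows why it matters that the proof does not start from an optimum. Let $\Theta=A=\{0,1\}$, with the states equally likely, and let $M=[0,\frac12]$. The utilities are
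\[u_R(a,\theta)=\one\{a=\theta\}, \qquad u_S(a,m,0)=m(a+m-1), \qquad u_S(a,m,1)=0 \text{ .}\]

\begin{remark}
In this game both problems have value $1$, and neither has a solution.
\end{remark}

\begin{proof}
By Proposition \ref{main} it suffices to consider commitment. Write $p(m):=\pi(1|m)$. If $p(0)=0$ and $p(m)=1-m$ for $m>0$, every message gives the sender $0$ in both states. He is then willing to send $0$ in state $0$ and any $\varepsilon\in(0,\frac12]$ in state $1$, which yields $W=1-\varepsilon/2$. So the value is $1$.

Suppose an incentive compatible pair has $W=1$. Then $p(m_1)=1$ for some message $m_1$, while $p(m)=0$ almost surely in state $0$. Condition $(IC_0)$ gives
\[\E\left[m(m-1)\,|\,\theta=0\right]\geq m_1^2 \text{ .}\]
Since $m(m-1)<0$ on $(0,\frac12]$, this forces $m_1=0$, and also $m=0$ almost surely in state $0$. Thus $p(0)$ equals both $1$ and $0$, a contradiction.
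\end{proof}

The existence claim in and after Lemma 3.2 of \citet{whit} is therefore correct for finite $M$ but not for every compact $M$. His equivalence theorem is unaffected.

\section{The Value of \textit{ex ante} Information}

Whitmeyer's second main result (his Proposition 5.4) follows from the first by the argument he gives, which we include for completeness.

\begin{proposition}\label{convex}
With one sender and two actions, $V$ is convex. Hence public information that arrives before the signal is designed never lowers the receiver's expected payoff.
\end{proposition}

\begin{proof}
By Proposition \ref{main}, $V(\mu)$ is the supremum of $W$ over the incentive compatible pairs. That set does not depend on $\mu$, and for each pair $W$ is linear in $\mu$. So $V$ is a supremum of linear functions. The second claim is Jensen's inequality.
\end{proof}

\citet[Section 5]{whit} remarks that this result also extends to several senders. In that setting, however, public news changes what the senders believe about one another, and the conclusion can fail.

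\begin{example}
Let $\theta_1$ and $\theta_2$ be independent fair bits, let $M_1=M_2=A=\{0,1\}$, and set
\[u_R=\one\{a=\theta_1\}, \qquad u_{S_1}=\one\{a=m_2\}, \qquad u_{S_2}=\one\{m_2=\theta_2\} \text{ .}\]
Sender $2$ always reports $\theta_2$. Under the signal $\alpha=m_1$, sender $1$ earns $1/2$ from either message and is willing to report $\theta_1$, so $V=1$. Now reveal $\theta_2$ publicly. Both types of sender $1$ then maximize the same quantity, $\pi(\theta_2|m_1,\theta_2)$. The recommendation is thus independent of $\theta_1$, and $V=1/2$ at each posterior.
\end{example}

\section{Discussion}

With two actions, the slack in each obedience constraint equals the receiver's payoff minus a constant. Any change that benefits her therefore makes her more willing to obey. With a third action $c$, the right side of $(\ast)$ exceeds the left by $\one\{\alpha=c\}\bigl(u_R(c,\theta)-u_R(b,\theta)\bigr)$, whose expectation depends on the design. Payoff and obedience can then pull in different directions, as they do in the three-action game of \citet[Section 4.1]{whit}.

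\appendix

\section{Omitted Proofs}

\subsection{Remark \ref{general} Proof}\label{a1}

\begin{proof}
Take a signal $\pi\colon M\to\Delta(X)$ and an equilibrium in which the sender plays $\sigma$ and the receiver plays $\rho\colon X\to\Delta(A)$. Put $\pi'(a|m):=\sum_{x}\pi(x|m)\rho(a|x)$. Each message leads to the same lottery over actions as before, so $(\sigma,\pi')$ is incentive compatible and gives the receiver the same payoff. By Proposition \ref{main}, that payoff is at most $V(\mu)$.

For the converse, suppose first that each action is optimal in some state of positive prior probability. Any incentive compatible and obedient pair is then a Perfect Bayesian Equilibrium in which recommendations are followed: after a recommendation of probability zero, let the receiver be certain of a state in which it is optimal. In the remaining case, one action is optimal in every state of positive probability. Always recommending and taking it, with the sender best responding, is an equilibrium that yields the full-information payoff, which is at least $V(\mu)$.
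\end{proof}

\subsection{Remark \ref{nash} Proof}\label{a2}

\begin{proof}
Take a $k$-player game with nonempty compact strategy sets $M_i$ and continuous payoffs $g_i$, all bounded above by a constant $K$. Let there be a single state, which we drop from the notation, and set
\[A=\{0,1\}, \qquad u_R(a)=-a, \qquad u_{S_i}(0,m)=g_i(m), \qquad u_{S_i}(1,m)=K \text{ .}\]
Always recommending $1$ makes any messages incentive compatible, so the commitment problem has a finite value. By Proposition \ref{many}, the opacity design problem does too, and so it has a feasible pair $(\sigma,\pi)$.

Obedience forces $\alpha=0$ almost surely, so sender $i$ earns $g_i(\sigma)$. A deviation to $m_i'$ earns him at least $g_i(m_i',\sigma_{-i})$, because $u_{S_i}(a,m)\geq g_i(m)$ for both actions. Incentive compatibility now gives $g_i(\sigma)\geq g_i(m_i',\sigma_{-i})$ for all $i$ and $m_i'$, so $\sigma$ is a Nash equilibrium.
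\end{proof}

\end{document}
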